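\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\op}{\mathfrak{op}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}

\title{Magnetic Weyl Super Calculus by Covariance:\\ short proofs of the Schatten-class, commutator, and positivity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
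We give short, self-contained proofs of the theorems of Cornean and Thorn \cite{CT} on magnetic pseudo-differential super operators. These concern boundedness, compactness and Schatten-class properties, a Beals-type criterion, complete positivity, and a matrix representation.

The proofs use no frame expansions. An exact covariance identity shows that an operator has a H\"ormander symbol precisely when its normalized phase space translates are equicontinuous on the Schwartz space. Products and commutators are then immediate, and one block diagonal factorization covers all Schatten classes at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Lee and Lein \cite{LL22,LL25} carried the magnetic Weyl calculus \cite{MP,IMP07} over to super operators, which are linear maps acting on operators. Cornean and Thorn \cite{CT} recently proved three theorems about this super calculus: a Schatten-class criterion, a commutator criterion in the tradition of \cite{Beals,IMP10}, and a sufficient condition for complete positivity. The first two rest on a fourth theorem, a matrix representation. Since \cite{CT} does not single out one of the four, we prove them all at full strength.

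The shortest proofs known to us, even for ordinary magnetic operators, use the magnetic Gabor frame of Cornean, Helffer, and Purice \cite{CHP18,CHP24,LL25,Thorn,CT}. That route begins with the convergence of frame expansions in $L^2$, $\Sch$, and $\Sch'$. It continues with two oscillatory integral estimates, each involving two lattice points and two magnetic fluxes, and with a product estimate for infinite matrices. Boundedness, compactness, and the Schatten classes with $p\leq2$ and $p>2$ then require separate arguments.

We start instead from the identity
\begin{equation*}
    U_\lambda^*\,\op^A(a)\,U_\lambda=\op^{A^\lambda}\big(a(\cdot+\lambda)\big),
\end{equation*}
where $U_\lambda$ is a magnetic phase space translation and the potentials $A^\lambda$ obey bounds independent of $\lambda$. It moves every question to the origin of phase space. The only oscillatory integral left is the elementary one showing that a pseudo-differential operator preserves $\Sch$. We quote no boundedness, composition, or commutator theorem, magnetic or otherwise. We use only textbook facts on the Fourier transform, Schwartz kernels, Hermite functions, and singular values \cite{RS,Rudin}.

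Several ingredients are borrowed. The unitaries $U_\lambda$ generate the frame of \cite{CHP18} and the wave packets of \cite{FW}, and both papers use the potentials $A^\lambda$. The identity above combines gauge covariance \cite{MP} with the translation covariance that Athmouni and Purice \cite{AP} used to adapt the method of Cordes and Kato \cite{Cordes,Kato} to trace-class magnetic operators. Our factorization is a discrete relative of that method. It allows the local operators to vary with the base point, which is the obstacle to $p>1$ noted in \cite{AP}. Sums of localized symbols are classical \cite{BL}, and without a magnetic field our characterization is close to the one by time-frequency molecules of Gr\"ochenig and Rzeszotnik \cite[Section 7]{GR}. Section \ref{sec:cp} follows Kraus \cite{Kraus}. Our contribution is Theorem \ref{thm:char} with its short proof, and the derivation of the Schatten-class, commutator, and matrix theorems from it.

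\paragraph{Outline:} Section \ref{sec:prelim} fixes notation and rewrites super operators as ordinary operators in twice the dimension. Section \ref{sec:local} contains the characterization, and Section \ref{sec:calc} applies it to products and commutators. The results of \cite{CT} appear as follows:
\begin{itemize}
    \item The matrix representation \cite[Theorem 3.4]{CT} is Theorem \ref{thm:matrix}. Nothing else here depends on it.
    \item The Schatten-class criterion \cite[Theorem 5.7]{CT} is Theorem \ref{thm:schatten}.
    \item The commutator criterion \cite[Theorem 6.1]{CT} is Theorem \ref{thm:beals}.
    \item The complete positivity result \cite[Theorem 7.1]{CT} is Theorem \ref{thm:cp}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Operators}

\paragraph{Spaces:} We write $\Sch=\Sch(\R^n)$, $D=-i\nabla$, and $\langle u\rangle=(1+|u|^2)^{1/2}$. Inner products are antilinear in the first entry. The Schatten classes are denoted by $\cB_p$, and $\cB_\infty$ stands for the compact operators. The norms
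\begin{equation*}
    |f|_k=\sum_{|\alpha|+|\beta|\leq k}\Vert u^\alpha\partial^\beta f\Vert_{L^2},\qquad k\in\N_0,
\end{equation*}
define the topology of $\Sch$, and a tempered distribution lies in $\Sch$ when all of them are finite.

An \emph{operator} is a continuous linear map $\Sch\to\Sch'$. A family of operators is \emph{equicontinuous} if it maps $\Sch$ into $\Sch$ equicontinuously. It is \emph{uniformly smoothing} if its kernels form a bounded subset of $\Sch(\R^{2n})$. If $(T_\lambda)$ is equicontinuous and $(R_\lambda)$ is uniformly smoothing, then $(R_\lambda^*)$ and $(T_\lambda R_\lambda)$ are uniformly smoothing. Indeed, $T_\lambda$ acts on the first variable of the kernel $R_\lambda(u,v)$, and for fixed $\alpha,\beta$ the functions $v^\alpha\partial_v^\beta R_\lambda(\cdot,v)$ stay in a bounded subset of $\Sch$.

\paragraph{Magnetic quantization:} Let $B$ be a closed 2-form on $\R^n$ whose components are bounded together with all their derivatives. Its transversal potential, with $\partial_jA_k-\partial_kA_j=B_{jk}$, and the circulation of this potential are
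\begin{equation*}
    A_k(x)=\sum_j\int_0^1 s\,x_jB_{jk}(sx)\,\dd s,\qquad \varphi(x,y)=\int_{[y,x]}A.
\end{equation*}
The position operators are $Q$, and the magnetic momenta are $P^A=D-A$. For $a\in\Sch'(\R^{2n})$, the operator $\op^A(a)$ has the kernel
\begin{equation}\label{eq:kernel}
    (k^Aa)(x,y)=\frac{e^{i\varphi(x,y)}}{(2\pi)^n}\int e^{i\xi\cdot(x-y)}\,a\Big(\frac{x+y}{2},\xi\Big)\,\dd\xi.
\end{equation}
The map $k^A$ consists of a partial Fourier transform, a linear change of variables, and multiplication by $e^{i\varphi}$. It is therefore a homeomorphism of $\Sch(\R^{2n})$ and a weak*-homeomorphism of $\Sch'(\R^{2n})$, and every operator has a unique symbol. We have $\op^A(1)=\Id$, and $\op^A(\overline a)$ is the formal adjoint of $\op^A(a)$. The symbol of $\op^A(a)\op^A(b)$ is written $a\star^Bb$.

\paragraph{Symbol classes:} A tempered weight is a function $m\colon\R^{2n}\to(0,\infty)$ satisfying, for some $C,N>0$,
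\begin{equation}\label{eq:weight}
    m(X+Y)\leq Cm(X)\langle Y\rangle^N,\qquad X,Y\in\R^{2n}.
\end{equation}
Products and quotients of tempered weights are tempered. The Fr\'echet space $s_0(m)$ consists of the smooth functions for which all the norms $\Vert a\Vert_{m,l}=\sum_{|\gamma|\leq l}\sup|\partial^\gamma a|/m$ are finite. We put $\Psi(m)=\op^A(s_0(m))$, with the topology of $s_0(m)$.

\subsection{Super Operators}\label{sec:double}

Now let $B$ be a field on $\R^d$. We identify operators on $\R^d$ with their kernels, so that $\cB_2(L^2(\R^d))=L^2(\R^{2d})$ and a super operator is a continuous linear map $\Sch(\R^{2d})\to\Sch'(\R^{2d})$. Super symbols depend on $(x_L,\xi_L,x_R,\xi_R)\in\R^{4d}$, and their H\"ormander classes are written $S_0(M)$. As defined in \cite[Section 2]{CT}, the super operator $\Op^A(\Phi)$ has the kernel
\begin{equation*}
    \frac{e^{i[\varphi(x_L,y_L)-\varphi(x_R,y_R)]}}{(2\pi)^{2d}}\int e^{i[\xi_L\cdot(x_L-y_L)-\xi_R\cdot(x_R-y_R)]}\,\Phi\Big(\frac{x_L+y_L}{2},\xi_L,\frac{x_R+y_R}{2},\xi_R\Big)\,\dd\xi_L\,\dd\xi_R.
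\end{equation*}
In particular $\Op^A(\phi\otimes\psi)=\op^A(\phi)\odot\op^A(\psi)$, where $(T_1\odot T_2)S=T_1ST_2$.

The potential $\mathbf A(x_L,x_R)=(A(x_L),-A(x_R))$ is the transversal potential of the field $B\oplus(-B)$ on $\R^{2d}$, and its circulation is $\varphi(x_L,y_L)-\varphi(x_R,y_R)$. Comparison with \eqref{eq:kernel} gives
\begin{equation}\label{eq:double}
    \Op^A(\Phi)=\op^{\mathbf A}(\Phi^\flat),\qquad\Phi^\flat(x_L,x_R,\xi_L,\xi_R)=\Phi(x_L,\xi_L,x_R,-\xi_R).
\end{equation}
Thus $\Op^A(S_0(M))=\Psi(M^\flat)$. Acting on kernels, we also have for $1\leq j\leq d$
\begin{equation}\label{eq:generators}
    Q_j\odot\Id=Q_j,\quad\Id\odot Q_j=Q_{d+j},\quad P_j^A\odot\Id=P_j^{\mathbf A},\quad\Id\odot P_j^A=-P^{\mathbf A}_{d+j}.
\end{equation}
We therefore work with a general field on $\R^n$, and take $n=2d$ and the potential $\mathbf A$ whenever super operators are concerned.

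\section{Local Decompositions}\label{sec:local}

For $\lambda=(x,\xi)\in\Z^{2n}$, define a unitary operator and a potential by
\begin{equation*}
    (U_\lambda f)(x+u)=e^{i\varphi(x+u,x)+i\xi\cdot u}f(u),\qquad A^\lambda_k(u)=\sum_j\int_0^1 s\,u_jB_{jk}(x+su)\,\dd s.
\end{equation*}
Both $U_\lambda$ and $U_\lambda^*$ preserve $\Sch$ and $\Sch'$, and $A^0=A$. Let $\varphi^\lambda$ be the circulation of $A^\lambda$. We collect positions and momenta in the $2n$-tuples $W=(Q,P^A)$ and $W^\lambda=(Q,P^{A^\lambda})$. Differentiation under the integral signs gives
\begin{equation}\label{eq:uniform}
    |\partial^\gamma A^\lambda(u)|\leq C_\gamma\langle u\rangle,\qquad|\partial^\gamma e^{\pm i\varphi^\lambda(u,v)}|\leq C_\gamma\langle(u,v)\rangle^{2|\gamma|}.
\end{equation}
Here and below, constants never depend on lattice points. By \eqref{eq:uniform}, the operators $W_j^\lambda$ are equicontinuous, and the maps $(k^{A^\lambda})^{\pm1}$ are equicontinuous on $\Sch(\R^{2n})$.

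\begin{lemma}\label{lem:cov}
    For $a\in\Sch'(\R^{2n})$, $\lambda\in\Z^{2n}$, and $1\leq j\leq2n$,
    \begin{equation*}
        U_\lambda^*\,\op^A(a)\,U_\lambda=\op^{A^\lambda}\big(a(\cdot+\lambda)\big),\qquad U_\lambda^*W_jU_\lambda=W_j^\lambda+\lambda_j.
    \end{equation*}
\end{lemma}

\begin{proof}
    Let $h(u)=\varphi(x+u,x)=\int_0^1u\cdot A(x+su)\,\dd s$. Since $\partial_kA_j=\partial_jA_k-B_{jk}$,
    \begin{equation*}
        \partial_kh(u)=\int_0^1\frac{\dd}{\dd s}\big(sA_k(x+su)\big)\,\dd s-A_k^\lambda(u)=A_k(x+u)-A^\lambda_k(u).
    \end{equation*}
    This gives the second identity. Integrating along $[v,u]$, we also get
    \begin{equation*}
        \varphi(x+u,x+v)-h(u)+h(v)=\varphi^\lambda(u,v).
    \end{equation*}
    The kernel of $U_\lambda^*\op^A(a)U_\lambda$ is $e^{-ih(u)+ih(v)-i\xi\cdot(u-v)}(k^Aa)(x+u,x+v)$, so the first identity follows from \eqref{eq:kernel}.
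\end{proof}

Fix $\theta\in C_c^\infty(\R^{2n})$ with $\sum_\lambda\theta(\cdot-\lambda)=1$, and put $\theta_j=\sum_{|\lambda|\leq j}\theta(\cdot-\lambda)$. For $b\in s_0(\langle\cdot\rangle^N)$, the symbols $\theta_jb$ are bounded in that class and equal $b$ on growing balls. Hence
\begin{equation}\label{eq:cutoff}
    \theta_jb\to b\quad\text{in }s_0(\langle\cdot\rangle^{N+1}).
\end{equation}
The next lemma is the usual continuity on $\Sch$, with attention to uniformity in $\lambda$.

\begin{lemma}\label{lem:cont}
    For $N\geq0$ and $k\in\N_0$ there are $C$ and $l$ such that
    \begin{equation*}
        |\op^{A^\lambda}(b)f|_k\leq C\Vert b\Vert_{\langle\cdot\rangle^N,l}\,|f|_l,\qquad b\in s_0(\langle\cdot\rangle^N),\ f\in\Sch,\ \lambda\in\Z^{2n}.
    \end{equation*}
\end{lemma}

\begin{proof}
    It suffices to treat $b\in C_c^\infty$, because by \eqref{eq:cutoff} this case with exponent $N+1$ implies the general case with exponent $N$. For such $b$,
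    \begin{gather*}
        u^\alpha\partial_u^\beta\big(\op^{A^\lambda}(b)f\big)(u)=(2\pi)^{-n}\iint e^{i\eta\cdot v}c(u,v,\eta)\,\dd v\,\dd\eta,\\
        c(u,v,\eta)=u^\alpha\partial_u^\beta\big[e^{i\varphi^\lambda(u,u-v)}\,b(u-v/2,\eta)\,f(u-v)\big].
    \end{gather*}
    Choose an integer $L$ with $2L>N+n$, and put $q=|\beta|+2L$ and $r=|\alpha|+N+2q$. By \eqref{eq:uniform} and $\langle(u,v)\rangle\leq C\langle v\rangle\langle u-v\rangle$, we have for $|\gamma|\leq2L$ and every $\delta$
    \begin{equation*}
        |\partial_v^\gamma\partial_\eta^\delta c|\leq C_\delta\langle v\rangle^r\langle\eta\rangle^N\,\Vert b\Vert_{\langle\cdot\rangle^N,q+|\delta|}\max_{|\epsilon|\leq q}\Vert\langle\cdot\rangle^r\partial^\epsilon f\Vert_{L^\infty}.
    \end{equation*}
    Note that $r$ does not depend on $\delta$. Now choose an integer $L'$ with $2L'>r+n$. Integration by parts replaces $c$ with
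    \begin{equation*}
        \langle v\rangle^{-2L'}(1-\Delta_\eta)^{L'}\big[\langle\eta\rangle^{-2L}(1-\Delta_v)^Lc\big].
    \end{equation*}
    Uniformly in $u$ and $\lambda$, this is bounded by the integrable function $\langle v\rangle^{r-2L'}\langle\eta\rangle^{N-2L}$ times a seminorm of $b$ and a seminorm of $f$.
\end{proof}

\begin{theorem}\label{thm:char}
    For a tempered weight $m$ and an operator $T$, the following are equivalent:
    \begin{enumerate}[label={\rm(\roman*)}]
        \item $T\in\Psi(m)$.
        \item The operators $T_\lambda=m(\lambda)^{-1}U_\lambda^*TU_\lambda$, $\lambda\in\Z^{2n}$, are equicontinuous.
        \item $T=\sum_\lambda m(\lambda)U_\lambda R_\lambda U_\lambda^*$ for a uniformly smoothing family $(R_\lambda)$, where the partial sums over $|\lambda|\leq j$ converge pointwise as forms on $\Sch\times\Sch$.
    \end{enumerate}
    If $T$ ranges over a bounded subset of $\Psi(m)$, then {\rm(ii)} and {\rm(iii)} hold uniformly in $T$, and conversely.
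\end{theorem}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
    Let $T=\op^A(a)$. By \eqref{eq:weight}, the symbols $b_\lambda=a(\cdot+\lambda)/m(\lambda)$ satisfy $\Vert b_\lambda\Vert_{\langle\cdot\rangle^N,l}\leq C\Vert a\Vert_{m,l}$. Lemma \ref{lem:cov} gives $T_\lambda=\op^{A^\lambda}(b_\lambda)$, so by Lemma \ref{lem:cont}
    \begin{equation}\label{eq:equi}
        |T_\lambda f|_k\leq C\Vert a\Vert_{m,l}\,|f|_l
    \end{equation}
    with $C$ and $l$ depending on $k$.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
    The operators $E_\lambda=\op^{A^\lambda}(\theta)$ are uniformly smoothing. By Lemma \ref{lem:cov}, Lemma \ref{lem:cont}, and \eqref{eq:cutoff} with $b=1$,
    \begin{equation*}
        \sum_{|\lambda|\leq j}U_\lambda E_\lambda U_\lambda^*f=\op^A(\theta_j)f\to f\quad\text{in }\Sch.
    \end{equation*}
    Applying $T$ gives (iii) with $R_\lambda=T_\lambda E_\lambda$.
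\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
    Write $R_\lambda=\op^{A^\lambda}(r_\lambda)$. The symbols $r_\lambda$ are bounded in $\Sch(\R^{2n})$, because the maps $(k^{A^\lambda})^{-1}$ are equicontinuous. So \eqref{eq:weight} gives
    \begin{equation}\label{eq:sum}
        \sum_\lambda m(\lambda)|\partial^\gamma r_\lambda(X-\lambda)|\leq C_\gamma m(X)\sum_\lambda\langle X-\lambda\rangle^{-2n-1}\leq C_\gamma'm(X).
    \end{equation}
    Hence $\sum_\lambda m(\lambda)r_\lambda(\cdot-\lambda)$ converges to some $a\in s_0(m)$, locally uniformly with all derivatives and weak* in $\Sch'(\R^{2n})$. By Lemma \ref{lem:cov}, $r_\lambda(\cdot-\lambda)$ is the symbol of $U_\lambda R_\lambda U_\lambda^*$. Thus $T=\op^A(a)$.

    In each of the three implications, the bounds obtained depend on $T$ only through the bounds assumed. This proves the last assertion.
\end{proof}

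To check condition (ii), it is convenient to express the Schwartz norms through $W^\lambda$.

\begin{lemma}\label{lem:norms}
    For each $k$ there is $C$ such that, for all $f\in\Sch'$ and $\lambda\in\Z^{2n}$,
    \begin{equation*}
        C^{-1}|f|_k\leq\sum_{l=0}^k\sum_{j_1,\dots,j_l}\Vert W^\lambda_{j_1}\cdots W^\lambda_{j_l}f\Vert_{L^2}\leq C|f|_k,
    \end{equation*}
    where the value $+\infty$ is allowed.
\end{lemma}

\begin{proof}
    Write $P=P^{A^\lambda}$, so that $D=P+A^\lambda$. By \eqref{eq:uniform} and induction on $l$, a product of $l$ components of $(Q,D)$ is a finite sum of terms $c(Q)P_{j_1}\cdots P_{j_r}$ with $r\leq l$ and $|\partial^\gamma c(u)|\leq C_\gamma\langle u\rangle^{l-r}$. Since $|c(u)|\leq C\sum_{|\alpha|\leq l-r}|u^\alpha|$, the first inequality follows. Exchanging the roles of $D$ and $P$ proves the second.
\end{proof}

\subsection{Recovering the Matrix Representation}

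The frame of \cite{CT} consists of the operators $\mathcal T^A_{\tilde\alpha,\tilde\beta}$ with kernels $(2\pi)^{-d}U_{\tilde\alpha}\mathfrak g\otimes\overline{U_{\tilde\beta}\mathfrak g}$, where $\tilde\alpha=(\alpha,\alpha')$ and $\tilde\beta=(\beta,\beta')$ lie in $\Z^{2d}$ and $\mathfrak g\in C_c^\infty(\R^d)$ is a real window. In dimension $2d$ this kernel is $U_\lambda g$, with $g=(2\pi)^{-d}\mathfrak g\otimes\mathfrak g$ and $\lambda=(\alpha,\beta,\alpha',-\beta')$. The change of indices is the linear isometry in \eqref{eq:double}. So \cite[Theorem 3.4]{CT} is the case $m=M^\flat$ of the following result.

\begin{theorem}\label{thm:matrix}
    Fix $g\in\Sch$ and a tempered weight $m$. For a matrix $c=(c_{\mu\lambda})_{\mu,\lambda\in\Z^{2n}}$, put
    \begin{equation*}
        [c]_k=\sup_{\mu,\lambda}\,\langle\mu-\lambda\rangle^k\,m\Big(\frac{\mu+\lambda}{2}\Big)^{-1}|c_{\mu\lambda}|.
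    \end{equation*}
    \begin{enumerate}[label={\rm(\roman*)}]
        \item For each $k$ there are $C$ and $l$ such that $c_{\mu\lambda}=\langle U_\mu g,\op^A(a)U_\lambda g\rangle$ satisfies $[c]_k\leq C\Vert a\Vert_{m,l}$ for all $a\in s_0(m)$.
        \item If every $[c]_k$ is finite, then $\sum_{\mu,\lambda}c_{\mu\lambda}(\op^A)^{-1}\big(|U_\mu g\rangle\langle U_\lambda g|\big)$ converges absolutely and locally uniformly to some $a\in s_0(m)$. For each $l$ there are $C$ and $k$, independent of $c$, with $\Vert a\Vert_{m,l}\leq C[c]_k$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    By \eqref{eq:weight}, we may replace $m((\mu+\lambda)/2)$ by $m(\lambda)$ at the cost of changing $k$. By Lemma \ref{lem:cov}, the unitary $Z=U_\lambda^*U_\mu$ satisfies $W_j^\lambda Z-ZW_j^\mu=(\mu_j-\lambda_j)Z$. Iterating this relation, and using the symmetry of $W_j^\lambda$ and Lemma \ref{lem:norms}, we get for $h\in\Sch$
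    \begin{equation*}
        |\langle Zg,h\rangle|\leq C_k\langle\mu-\lambda\rangle^{-k}|g|_k|h|_k,\qquad|Zg|_k\leq C_k\langle\mu-\lambda\rangle^k|g|_k.
    \end{equation*}
    The first bound with $h=U_\lambda^*\op^A(a)U_\lambda g$, together with \eqref{eq:equi}, proves (i).

    By Lemma \ref{lem:cov}, the symbol of $|U_\mu g\rangle\langle U_\lambda g|$ is $r_{\mu\lambda}(\cdot-\lambda)$, where $r_{\mu\lambda}=(k^{A^\lambda})^{-1}(Zg\otimes\overline g)$. By the second bound, each Schwartz seminorm $p(r_{\mu\lambda})$ is at most a constant times a power of $\langle\mu-\lambda\rangle$. Hence $\sum_\mu|c_{\mu\lambda}|\,p(r_{\mu\lambda})\leq C[c]_k\,m(\lambda)$ for large $k$. Summing over $\lambda$ as in \eqref{eq:sum} proves (ii).
\end{proof}

\section{Products and Commutators}\label{sec:calc}

Operators in $\Psi(m)$ and their formal adjoints are continuous on $\Sch$ by Lemma \ref{lem:cont}, so they extend to $\Sch'$ by duality. Since scalars drop out of commutators, Lemma \ref{lem:cov} gives for every operator $T$
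\begin{equation}\label{eq:comm}
    U_\lambda^*[W_j,T]U_\lambda=[W_j^\lambda,U_\lambda^*TU_\lambda].
\end{equation}

\begin{proposition}\label{prop:calc}
    If $S\in\Psi(m_1)$ and $T\in\Psi(m_2)$, then $ST\in\Psi(m_1m_2)$ and $[W_j,T]\in\Psi(m_2)$. Both operations take bounded sets to bounded sets.
\end{proposition}

\begin{proof}
    In the notation of Theorem \ref{thm:char} (ii), $(ST)_\lambda=S_\lambda T_\lambda$ and $[W_j,T]_\lambda=[W_j^\lambda,T_\lambda]$. Products and differences of equicontinuous families are equicontinuous.
\end{proof}

\section{Boundedness and Schatten Classes}

\subsection{A Block Diagonal Factorization}

\begin{proposition}\label{prop:L2}
    Let $m$ be a tempered weight. If the sequence $(m(\lambda))_{\lambda\in\Z^{2n}}$ is bounded, tends to zero, or lies in $\ell^p$ with $0<p<\infty$, then $\Psi(m)$ is contained in $\cB(L^2)$, $\cB_\infty(L^2)$, or $\cB_p(L^2)$, respectively. The inclusion takes bounded sets to bounded sets.
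\end{proposition}

\begin{proof}
    Put $G=\langle D\rangle^{-n}\langle Q\rangle^{-n}$ and $Vf=(GU_\lambda^*f)_\lambda$. We first show that $V$ is bounded from $L^2$ to $\ell^2(\Z^{2n};L^2)$. Let $\kappa=\sup_u\sum_{x\in\Z^n}\langle u-x\rangle^{-2n}<\infty$, and let $f_x=\langle Q\rangle^{-n}U_{(x,0)}^*f$. Then $|f_x(u)|=\langle u\rangle^{-n}|f(x+u)|$, and Plancherel's theorem gives
    \begin{equation*}
        \Vert Vf\Vert^2=\sum_{x,\xi\in\Z^n}\int\langle\eta-\xi\rangle^{-2n}|\widehat{f_x}(\eta)|^2\,\dd\eta\leq\kappa\sum_{x\in\Z^n}\Vert f_x\Vert^2\leq\kappa^2\Vert f\Vert^2.
    \end{equation*}

    Let $T\in\Psi(m)$, and take $R_\lambda$ from Theorem \ref{thm:char} (iii). The operator $F=\langle D\rangle^n\langle Q\rangle^n$ is continuous on $\Sch$ and inverts $G^*$. Therefore $\tilde R_\lambda=FR_\lambda F^*$ is uniformly smoothing, and $R_\lambda=G^*\tilde R_\lambda G$. The expansion of $T$ now reads
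    \begin{equation}\label{eq:factor}
        T=V^*\Big(\bigoplus_\lambda m(\lambda)\tilde R_\lambda\Big)V.
    \end{equation}

    The blocks $\tilde R_\lambda$ are uniformly bounded in every $\cB_p$. Indeed, $H=|Q|^2-\Delta$ has the eigenvalues $2|\alpha|+n$, $\alpha\in\N_0^n$, so $H^{-k}\in\cB_p$ for an integer $k>n/p$. Moreover $H^k\tilde R_\lambda$ is uniformly smoothing, and hence uniformly bounded on $L^2$.

    Consequently the direct sum in \eqref{eq:factor} has norm at most $C\sup_\lambda m(\lambda)$. It is compact if $m(\lambda)\to0$, and the $p$-th powers of its singular values add up to at most $C\sum_\lambda m(\lambda)^p$. These properties pass to $T$ because $V$ is bounded. By Theorem \ref{thm:char}, the constants are uniform on bounded subsets of $\Psi(m)$.
\end{proof}

\subsection{Super Operators between Hilbert-Schmidt Spaces}

We use the magnetic Sobolev spaces of \cite[Definition 5.1]{CT}. With $m_0(x,\xi)=\langle\xi\rangle$, that definition fixes symbols $\chi_s\in s_0(m_0^s)$, $s\in\R$, such that $\chi_s\star^B\chi_{-s}=1$. The space $H_A^s=\op^A(\chi_{-s})L^2(\R^d)$ is normed so that $\op^A(\chi_s)\colon H_A^s\to L^2$ is unitary. No other property of $\chi_s$ will be needed.

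Fix $s_L,s_R,s_L',s_R'\in\R$. Put
\begin{equation*}
    \cH=\cB_2(H_A^{s_R},H_A^{s_L}),\qquad J=\op^A(\chi_{s_L})\odot\op^A(\chi_{-s_R}),\qquad w=m_0^{s_L}\otimes m_0^{-s_R},
\end{equation*}
and define $\cH',J',w'$ in the same way from $s_L',s_R'$. Then $J\colon\cH\to L^2(\R^{2d})$ is unitary, and by \eqref{eq:double} we have $J\in\Psi(w^\flat)$ and $J^{-1}\in\Psi(1/w^\flat)$. In particular $\Sch(\R^{2d})$ is dense in $\cH$, and $\cH$ embeds continuously in $\Sch'(\R^{2d})$. The same holds for $J'$ and $\cH'$. A super operator $\fT$ is thus bounded, compact, or of class $\cB_p$ from $\cH$ to $\cH'$ exactly when $J'\fT J^{-1}$ is so on $L^2(\R^{2d})$, with the same (quasi-)norm.

\begin{theorem}\label{thm:schatten}
    Let $M$ be a tempered weight on $\R^{4d}$, and put $\tilde M=M\,(m_0^{s_L'-s_L}\otimes m_0^{s_R-s_R'})$. Then $\Op^A$ is a continuous map from $S_0(M)$ into
    \begin{enumerate}
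        \item $\cB(\cH,\cH')$, if $\tilde M\in L^\infty(\R^{4d})$;
        \item $\cB_\infty(\cH,\cH')$, if $\tilde M$ tends to zero at infinity;
        \item $\cB_p(\cH,\cH')$, if $\tilde M\in L^p(\R^{4d})$ and $0<p<\infty$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Let $m=\tilde M^\flat$. Since $\tilde M=w'M/w$, Proposition \ref{prop:calc} gives $J'\Op^A(\Phi)J^{-1}\in\Psi(m)$ for $\Phi\in S_0(M)$. By \eqref{eq:weight}, $m(\lambda)\leq Cm(X)$ for all $X\in\lambda+[0,1)^{4d}$. The three hypotheses therefore imply the three hypotheses of Proposition \ref{prop:L2}, which gives the inclusions. Both propositions preserve bounded sets, and a linear map on a Fr\'echet space with this property is continuous \cite[Theorem 1.32]{Rudin}.
\end{proof}

\section{The Commutator Criterion}

By the \emph{iterated commutators} of a super operator $\fT$ we mean $\fT$ itself and all super operators $[\mathfrak S_k,[\cdots[\mathfrak S_1,\fT]\cdots]]$, where each $\mathfrak S_i$ is one of $Q_j\odot\Id$, $\Id\odot Q_j$, $P^A_j\odot\Id$, $\Id\odot P_j^A$. By \eqref{eq:generators}, these are up to sign the iterated commutators with the components of $W$.

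\begin{theorem}\label{thm:beals}
    For a super operator $\fT$, the following are equivalent:
    \begin{enumerate}[label={\rm(\roman*)}]
        \item Every iterated commutator of $\fT$ is bounded from $\cH$ to $\cH'$.
        \item $\fT=\Op^A(\Phi)$ for some $\Phi\in S_0(m_0^{s_L-s_L'}\otimes m_0^{s_R'-s_R})=S_0(w/w')$.
    \end{enumerate}
\end{theorem}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
    Let $T=J'\fT J^{-1}$. By the Leibniz rule, an iterated commutator of $T$ is a finite sum of terms
    \begin{equation*}
        K_1K_2K_3=\big(K_1(J')^{-1}\big)\big(J'K_2J^{-1}\big)\big(JK_3\big),
    \end{equation*}
    where $K_1,K_2,K_3$ are iterated commutators of $J',\fT,J^{-1}$, respectively. The middle factor is bounded on $L^2$ by assumption. The outer factors lie in $\Psi(1)$ by Proposition \ref{prop:calc}, so they are bounded by Proposition \ref{prop:L2}. Hence all iterated commutators of $T$ are bounded on $L^2$.

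    Let $T_\lambda=U_\lambda^*TU_\lambda$ and $f\in\Sch$. Moving one factor at a time past $T_\lambda$ by \eqref{eq:comm}, we obtain in $\Sch'$
    \begin{equation}\label{eq:move}
        W^\lambda_{j_1}\cdots W^\lambda_{j_l}T_\lambda f=\sum_{I\subseteq\{1,\dots,l\}}U_\lambda^*K_IU_\lambda\Big(\prod_{i\notin I}W^\lambda_{j_i}\Big)f.
    \end{equation}
    Here $K_I$ is the iterated commutator of $T$ with the $W_{j_i}$, $i\in I$, and all factors keep their order. The operators $K_I$ are bounded and independent of $\lambda$, so Lemma \ref{lem:norms} gives $|T_\lambda f|_k\leq C_k|f|_k$ for every $k$. By Theorem \ref{thm:char}, $T\in\Psi(1)$. By Proposition \ref{prop:calc}, the super symbol of $\fT=(J')^{-1}TJ$ lies in $S_0(w/w')$.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
    By Proposition \ref{prop:calc}, the iterated commutators have super symbols in $S_0(w/w')$. Theorem \ref{thm:schatten} applies to them with $\tilde M=1$.
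\end{proof}

\begin{remark}
    The same argument answers the first question in \cite[Remark 6.3]{CT}. If all iterated commutators of $T$ are compact on $L^2(\R^{2d})$, then its symbol and all derivatives of the symbol vanish at infinity.

    To see this, let $(h_\lambda)$ be bounded in $\Sch$. Then $U_\lambda h_\lambda\to0$ weakly as $|\lambda|\to\infty$, because $\langle f,U_\lambda h_\lambda\rangle=\langle(Vf)_\lambda,Fh_\lambda\rangle$ in the notation of Proposition \ref{prop:L2}. So \eqref{eq:move} shows that $T_\lambda\to0$ uniformly on bounded subsets of $\Sch$. In the proof of Theorem \ref{thm:char}, the kernels of $R_\lambda=T_\lambda E_\lambda$ and their symbols $r_\lambda$ then tend to zero in $\Sch(\R^{4d})$. As in \eqref{eq:sum}, the symbol $a$ of $T$ satisfies $|\partial^\gamma a(X)|\leq\sum_\lambda\varepsilon_{\gamma,\lambda}\langle X-\lambda\rangle^{-4d-1}$ with $\varepsilon_{\gamma,\lambda}\to0$. This sum vanishes as $|X|\to\infty$.
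\end{remark}

\section{Completely Positive and Trace Preserving Maps}\label{sec:cp}

The last theorem needs neither the characterization nor an $L^2$-estimate, since its hypothesis already supplies an isometry.

\begin{theorem}\label{thm:cp}
    Let $\phi_k\in s_0(1)$, $k\in\N_0$, be symbols on $\R^{2d}$. Suppose that the sums $\psi_j=\sum_{k\leq j}\overline{\phi_k}\star^B\phi_k$ are bounded in $s_0(1)$ and tend pointwise to $1$. Then $\Phi_j=\sum_{k\leq j}\phi_k\otimes\overline{\phi_k}$ has a weak* limit $\Phi$ in $\Sch'(\R^{4d})$, and $\Op^A(\Phi)$ extends to a bounded, completely positive, trace preserving map on $\cB_1(L^2(\R^d))$.
\end{theorem}

\begin{proof}
    Let $T_k=\op^A(\phi_k)$. By dominated convergence, $\psi_j\to1$ weak*. So for $f\in\Sch(\R^d)$,
    \begin{equation*}
        \sum_k\Vert T_kf\Vert^2=\lim_j\langle f,\op^A(\psi_j)f\rangle=\Vert f\Vert^2.
    \end{equation*}
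    Thus $f\mapsto(T_kf)_k$ extends to an isometry $L^2\to\ell^2(\N_0;L^2)$. Let $S\in\cB_1$ have the singular value decomposition $S=\sum_i\sigma_i|f_i\rangle\langle g_i|$. The Cauchy-Schwarz inequality gives
    \begin{equation*}
        \sum_k\Vert T_kST_k^*\Vert_{\cB_1}\leq\sum_i\sigma_i\sum_k\Vert T_kf_i\Vert\,\Vert T_kg_i\Vert\leq\Vert S\Vert_{\cB_1}.
    \end{equation*}
    Hence the maps $\Op^A(\Phi_j)=\sum_{k\leq j}T_k\odot T_k^*$ are contractions on $\cB_1$ and converge strongly to a contraction $\fT$. Each $T_k\odot T_k^*$ is completely positive, and so $\fT$ is too. Since an isometry preserves inner products,
    \begin{equation*}
        \mathrm{Tr}(\fT S)=\sum_i\sigma_i\sum_k\langle T_kg_i,T_kf_i\rangle=\sum_i\sigma_i\langle g_i,f_i\rangle=\mathrm{Tr}\,S.
    \end{equation*}

    It remains to identify the limit of the symbols. The Hermite expansion of a Schwartz function converges in the Schwartz space, and the $\ell^1$-norm of its coefficients is a continuous norm there \cite[Appendix to Section V.3]{RS}. The Hermite functions $e_\nu$ on $\R^{2d}$ are kernels of rank one operators of trace norm $1$, and their span is dense in $\cB_1$. So $\Sch(\R^{2d})$ embeds continuously and densely in $\cB_1$, and $\fT$ is the unique bounded extension of some $\Op^A(\Phi)$.

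    Pairing the kernel of $\Op^A(\Phi_j-\Phi)$ with a Schwartz function $\sum c_{\nu\nu'}e_\nu\otimes e_{\nu'}$ gives
    \begin{equation*}
        \sum_{\nu,\nu'}c_{\nu\nu'}\big\langle e_\nu,(\Op^A(\Phi_j)-\fT)e_{\nu'}\big\rangle_{\cB_2}.
    \end{equation*}
    Each bracket has modulus at most $2$ and tends to zero, so the sum tends to zero. The kernels therefore converge weak*, and by \eqref{eq:kernel} and \eqref{eq:double} so do the symbols.
\end{proof}

\end{document}
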